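\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\MPS}{\mathrm{MPS}(r)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\cost}{cost}

\title{Optimal two-sided tests for the bond dimension\\ of matrix product states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many copies of a pure state on $n$ sites are needed to decide whether it is a matrix product state of bond dimension $r$ or is $\eps$-far from all such states. For $r\ge\log n$ and arbitrary local dimensions, we construct a test that uses $O(nr^2/(\eps^2\log^2(nr)))$ copies. This improves the $O(nr^2/\eps^2)$ bound of Soleimanifar and Wright and matches the recent lower bound of Wang throughout its range, so the copy complexity is determined there up to an absolute constant. It also follows that tests with two-sided error need asymptotically fewer copies than any test with one-sided error. The test averages unbiased estimators of a function of the Gram matrix over many cuts, after a learned filter has made the estimators nearly uncorrelated.
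\end{abstract}

\tableofcontents

\section{Introduction}

Testing whether an unknown state has little entanglement is a basic problem of quantum property testing; see \cite{MdW} for a survey. For a chain of $n$ sites, the standard model of low entanglement is a matrix product state (MPS). Each of the $n-1$ cuts of the chain turns the state into a matrix, and the state is an MPS of bond dimension $r$ when all these matrices have rank at most $r$. A test receives copies of the state and must distinguish this case from that of a state at trace distance at least $\eps$ from every such MPS.

Two types of tests appear in the literature. The first type has \emph{one-sided error}, meaning that it never rejects an MPS. The known results include the following:
\begin{itemize}
\item[(a)] for $r=1$, $O(1/\eps^2)$ copies suffice \cite{HM}, and for $n=2$, $O(r^2/\eps^2)$ copies suffice \cite{OW};
\item[(b)] for all $n$ and $r$, $O(nr^2/\eps^2)$ copies suffice, by Soleimanifar and Wright \cite{SW};
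\item[(c)] for $r\ge 2+\log n$ and $\eps\le 1/\sqrt6$, $\Omega(nr^2/(\eps^2\log n))$ copies are necessary, by Lovitz and Lowe \cite{LL}.
\end{itemize}
The second type has \emph{two-sided error}, and may err with probability $1/3$ under either hypothesis. Its copy complexity was left open in \cite{SW,LL}. The lower bound has been raised in several steps:
\begin{itemize}
\item[(i)] $\Omega(\sqrt n/\eps^2)$ for $r\ge2$, in \cite{SW};
\item[(ii)] $\Omega((\sqrt{nr}+r)/\eps^2)$, in \cite{CWZ};
\item[(iii)] $\Omega(nr^2/(\eps^2\log^2(nr)))$ for $\Omega(\log n)\le r\le\exp(O(\sqrt n/\eps))$, by Wang \cite{Wang}.
\end{itemize}
To our knowledge, (b) has remained the best upper bound for general $n$, even with two-sided error. Thus it was not known which of (b) and (iii) is sharp, or whether two-sided error helps.

We show that (iii) is sharp. Logarithmic savings from unbiased estimators of polynomial approximations are familiar in classical support size estimation \cite{WY}, and were recently obtained for estimating the spectrum of one quantum state \cite{PSTWa,BST}. Applied at a single cut, this approach can be expected to save only a power of $\log r$. The factor $\log^2 n$ has to come from combining many cuts, each of which gives an estimator with a very large variance. There are two difficulties. First, low rank at some cuts must not offset high rank at others, so the estimated quantity has to be nonlinear in the rank. Second, the same copies are used at all cuts, and the estimators can be perfectly correlated.

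Our contributions are as follows. We construct a nonnegative function of the Gram matrix at a cut that is small when the rank is at most $r$ and grows with the spectral mass beyond rank $r$. We bound the variance of its unbiased estimator, independently of the dimension. We then show that damping the small Schmidt components at a sparse set of cuts decorrelates the estimators and keeps the signal. The damping operators have to be learned, which is impossible in large dimension. We therefore define the test in bounded dimension and transfer it to arbitrary dimension by symmetry.

Section~\ref{sec:main} states the results, constructs the test and deduces the main theorem. The remaining proofs are in Appendices~\ref{app:aux}--\ref{app:power}.

\section{Main Results}\label{sec:main}

\subsection{Basic settings and the main theorem}

Let $\cH=\cH_1\otimes\cdots\otimes\cH_n$, $n\ge2$, where the factors have arbitrary finite dimensions. For $z\in\cH$ and $1\le i<n$, let $z_{(i)}$ be $z$ written as a matrix, with the sites $\le i$ indexing the rows and the other sites indexing the columns. Let $\MPS$ be the cone of vectors $z$ with $\rank z_{(i)}\le r$ for all $i$. Given copies of a unit vector $\psi$, we test
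\[
H_0:\ \psi\in\MPS\qquad\text{versus}\qquad H_1:\ \mathrm{dist}(\psi,\MPS)\ge\eps .
\]
The Euclidean distance to the cone equals the trace distance to the nearest normalized MPS. Arbitrary joint measurements on the copies are allowed.

\begin{thm}\label{thm:main}
For all $n\ge2$, $r\ge1$ and $0<\eps\le1$, there is a test of $H_0$ against $H_1$ that has both error probabilities at most $1/3$ and uses at most
\[
C\,\frac{n}{\eps^2}\max\Big\{1,\ \frac{r^2}{\log^2(nr)}\Big\}
\]
copies, where $C$ is an absolute constant.
\end{thm}

Wang \cite[Theorem 5.24]{Wang} proves the following. For sufficiently large $n$ and sufficiently small $\eps$, and for $\Omega(\log n)\le r\le\exp(O(\sqrt n/\eps))$ with suitable absolute constants, any test that works in all local dimensions needs $\Omega(nr^2/(\eps^2\log^2(nr)))$ copies. Hence we obtain:

\begin{cor}\label{cor:tight}
In this range, the two-sided copy complexity of testing matrix product states is
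\[
\Theta\Big(\frac{nr^2}{\eps^2\log^2(nr)}\Big).
\]
\end{cor}

Throughout, we put
\[
\lambda=c\min\{r,\log(nr)\},\qquad u_0=r^2/\lambda^2\ge1,\qquad N=\lceil 600\,nu_0/\eps^2\rceil,\qquad z=\sqrt N\,\psi ,
\]
where the absolute constant $c\in(0,1)$ is fixed in Section~\ref{ssec:test}. Our test uses $O(N)$ copies. When $\lambda$ is bounded, Theorem~\ref{thm:main} follows from the $O(nr^2/\eps^2)$ test of \cite{SW}. We therefore assume that $\lambda$ is large. The symbol $o(1)$ refers to $\lambda\to\infty$, uniformly in all other parameters and in the state, and $C,C_1,C_2$ denote absolute constants. A standard Gaussian vector or matrix has independent circular complex Gaussian entries of variance one. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

\subsection{The population Gram matrices}

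For a matrix $Y$, let $x_1(Y)\ge x_2(Y)\ge\cdots$ be the eigenvalues of its Gram matrix $YY^*$, padded with zeros. Define the \emph{tails}
\[
t(Y)=\sum_{j>r}x_j(Y),\qquad t_i(y)=t(y_{(i)})\quad (y\in\cH).
\]
The number $t(Y)^{1/2}$ is the Frobenius distance from $Y$ to the matrices of rank at most $r$. In particular it is $1$-Lipschitz, and $t_i(Jy)\le\|J\|^2t_i(y)$ whenever $J$ acts on one side of cut $i$.

When all $y_i$ equal $z$, the next lemma is, up to the factor $2$, the truncation bound of Verstraete and Cirac \cite{VC}. We need a version in which a perturbation shared by many cuts is paid for only once.

\begin{lem}\label{lem:trunc}
Let $y_1,\dots,y_{n-1}\in\cH$, and let $\mathcal Y$ be the set of distinct vectors among them. Then
\[
\mathrm{dist}(z,\MPS)^2\le2\sum_{i}t_i(y_i)+2\sum_{y\in\mathcal Y}\|z-y\|^2 .
\]
\end{lem}

\begin{proof}
Let $\mathcal Q_i$ be the span of the top $r$ left singular vectors of $(y_i)_{(i)}$. Put $\mathcal U_0=\C$, and let $\mathcal U_i$ be the orthogonal projection of $\mathcal Q_i$ onto $\mathcal U_{i-1}\otimes\cH_i$. The projectors $\Pi_i$ onto $\mathcal U_i\otimes\cH_{i+1}\otimes\cdots\otimes\cH_n$ decrease in $i$, and $\dim\mathcal U_i\le r$. Hence $\Pi_{n-1}z\in\MPS$. The projectors $E_i=\Pi_{i-1}-\Pi_i$ are mutually orthogonal, and $E_i$ annihilates $\mathcal Q_i\otimes\cH_{i+1}\otimes\cdots\otimes\cH_n$. Thus
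$\|E_iz\|^2\le2t_i(y_i)+2\|E_i(z-y_i)\|^2$.
Summing over $i$ gives the claim.
\end{proof}

Let $h(x)=\big(\sin(2\sqrt x)/(2\sqrt x)\big)^2$, which is an entire function. A \emph{soft rank} is a function of the form
\[
S(Y)=\frac1r\tr f(YY^*),\qquad f(x)=1-\prod_l h(x/\theta_l),
\]
where the product is finite and nonempty, and $0<\theta_l\le2r$. Its \emph{bandwidth} is $\tau=\sum_l4/\sqrt{\theta_l}$, and its \emph{cost} is $\tau\sqrt r\ge2$. A \emph{spectral polynomial} is a real polynomial in finitely many soft ranks. It has cost at most $\Lambda$ if the costs of the factors of each monomial sum to at most $\Lambda$, and the absolute values of the coefficients sum to at most $e^\Lambda$.

\begin{lem}\label{lem:F}
There is a spectral polynomial $F$ of cost at most $C_1\lambda$ such that
\begin{itemize}
\item[(a)] $F(Y)\ge0$ for all $Y$;
\item[(b)] $F(Y)\le1/3$ if $\rank Y\le r$;
\item[(c)] $F(Y)\ge t(Y)/(4u_0)-1$ if $t(Y)\le2r^2$ and $x_r(Y)\le2r$.
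\end{itemize}
\end{lem}

The proof is in Appendix~\ref{app:F}. By (a), the inequality in (c) also holds whenever $t(Y)\le4u_0$.

\subsection{The unbiased estimator}

Extend each soft rank to pairs of matrices by $S(Y',Y)=r^{-1}\tr f(Y'Y^*)$, and extend spectral polynomials accordingly. If $Y$ depends linearly on $z$, this produces a function
\begin{equation}\label{eq:series}
\cF(z',z)=\sum_{k\ge0}\langle z^{\otimes k},A_kz'^{\otimes k}\rangle ,
\end{equation}
entire in $(z',\bar z)$, where $A_k$ is Hermitian on the symmetric power $\mathrm{Sym}^k\cH$. Averages of such functions have the same form. To estimate $\cF(z,z)$, draw $m\sim\mathrm{Poisson}(N)$. On $\psi^{\otimes m}$, measure the compression $O_m$ to $\mathrm{Sym}^m\cH$ of
\[
\sum_{k\le m}\frac{m!}{(m-k)!}\,A_k\otimes I .
\]
Call the outcome $\widehat\cF$. It is a sum of quantum $U$-statistics in the sense of \cite{GB}. Its variance is given by the following standard consequence of the Bargmann representation \cite{Barg}.

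\begin{lem}\label{lem:unb}
Let $g$ be a standard Gaussian vector in $\cH$. If $\cF(z+g,z)\in L^2$, then
\[
\E\widehat\cF=\cF(z,z),\qquad \mathrm{Var}\,\widehat\cF=\E|\cF(z+g,z)-\cF(z,z)|^2 .
\]
\end{lem}

\begin{proof}
We have $\sum_m\langle\zeta^{\otimes m},O_mz^{\otimes m}\rangle/m!=e^{\langle\zeta,z\rangle}\cF(z,\zeta)$. Different degrees are orthogonal under the Gaussian law, and $\E|\langle g^{\otimes m},v\rangle|^2=m!\|v\|^2$ for symmetric $v$. Hence, by a Gaussian change of measure,
\[
\E\widehat\cF^2=e^{-N}\sum_m\frac{\|O_mz^{\otimes m}\|^2}{m!}=e^{-N}\E\big|e^{\langle g,z\rangle}\cF(z,g)\big|^2=\E|\cF(z,z+g)|^2=\E|\cF(z+g,z)|^2 .
\]
Taking $\zeta=z$ gives the mean. Finally, $\E\cF(z+g,z)=\cF(z,z)$ by holomorphy.
\end{proof}

The next lemma bounds this variance at one cut. It also shows that the fluctuation comes almost entirely from the directions with small singular values.

\begin{lem}\label{lem:var}
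Let $F$ be a spectral polynomial of cost at most $\Lambda$, where $1\le\Lambda\le r$, and let $t(Y)\le2r^2$. Let $G$ be a standard Gaussian matrix of the same size as $Y$, and put $\Phi(G)=F(Y+G,Y)-F(Y)$. Let $\sigma_0\ge2r$, and let $L$ be the spectral projector of $Y^*Y$ for $[0,\sigma_0^2]$. Then
\[
\|\Phi(G)\|_2\le e^{C_2\Lambda}/r,\qquad \|\Phi(G)-\Phi(GL)\|_2\le e^{C_2\Lambda}/\sigma_0 .
\]
\end{lem}

The proof is in Appendix~\ref{app:var}.

\subsection{The test statistics and their properties}\label{ssec:test}

Put $R=\lceil n^{1/200}\rceil$, so that $\log(nr)\le201\log\max\{r,R\}$. We fix $c$ so small that
\begin{equation}\label{eq:c}
C_1\lambda\le r,\qquad e^{C_1C_2\lambda}\le\max\{r,R\}^{1/2}.
\end{equation}
From now on, $F$ is the function of Lemma~\ref{lem:F}. The test has two stages, which use separate copies, and it rejects if either stage rejects. We abort whenever a Poisson sample size exceeds three times its mean. This event has probability $o(1)$.

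Call $z$ \emph{regular} if, for every cut $i$, we have $t_i(z)\le r^2$, and also $x_r(z_{(i)})\le r$ whenever $t_i(z)\ge1$. Every vector in $\MPS$ is regular. The first stage is the test of \cite{SW} with $\mathrm{Poisson}(60N)$ copies.

\begin{lem}\label{lem:pre}
The first stage never rejects under $H_0$. If $z$ is not regular, it rejects with probability at least $0.9-o(1)$.
\end{lem}

The proof is in Appendix~\ref{app:aux}. The second stage depends on the size of $r$.

\paragraph{The case $r\ge R$.}
We estimate $(n-1)^{-1}\sum_iF(z_{(i)})$ as in Lemma~\ref{lem:unb}, and reject if the estimate exceeds $1$. For regular $z$, Lemma~\ref{lem:var} and the triangle inequality bound the standard deviation by $r^{-1/2}=o(1)$. Under $H_0$ the mean is at most $1/3$. Under $H_1$, Lemma~\ref{lem:trunc} gives $\sum_it_i(z)\ge N\eps^2/2\ge300nu_0$, so for regular $z$ the mean is at least $74$. This proves Theorem~\ref{thm:main} when $r\ge R$.

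\paragraph{The case $r<R$.}
Now $R\to\infty$, and the variance at one cut may be large. Averaging over the cuts need not reduce it.

\begin{example}
Suppose that sites $1$ and $n$ are entangled with each other and that all other sites are in a product state. Then all cuts have the same Schmidt coefficients and give the same estimator. If some of the coefficients are small, their noise survives the averaging. This noise can hide many independent local defects placed along the chain.
\end{example}

We remove such noise by a filter. Put $B=R^3$ and $\ell=\lceil(n-1)/B\rceil$, and append one-dimensional sites so that there are exactly $B\ell\le2n$ cuts. For $1\le k\le B$, let $b_k=k\ell$, and draw $i_k$ independently and uniformly from $\{(k-1)\ell+1,\dots,k\ell\}$. The $2B$ \emph{marked cuts} $i_k,b_k$ divide the chain into $2B+1$ intervals, which we call \emph{parties}. An empty interval carries the space $\C$.

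We first define a \emph{reduced test} for states $\varphi$ in which every party has dimension $D=r^2+R^{27}$. Let $w=\sqrt N\varphi$. Consider orthogonal projectors $P_1,\dots,P_B$, where $P_k$ acts on the parties to the right of $b_k$. Call them \emph{admissible} if $\|(I-P_k)w\|\le R^{64}$ for all $k$. Define
\begin{equation}\label{eq:filter}
K_k=P_k+R^{-3}(I-P_k),\qquad Y_k=(K_kw)_{(i_k)},\qquad \overline F=\frac1B\sum_{k=1}^BF(Y_k).
\end{equation}

\begin{thm}\label{thm:red}
There is a procedure on $M=4N$ copies of $\varphi$ with the following property. If $w$ has tail at most $2r^2$ at every marked cut, then with probability $1-o(1)$ the procedure outputs admissible projectors and a number within $1/2$ of the corresponding $\overline F$.
\end{thm}

The proof is in Appendix~\ref{app:red}. The reduced test rejects if this number exceeds $1$.

We now pass to arbitrary dimensions. Average the rejection operator of the reduced test over conjugation by $\bigotimes_pU_p^{\otimes M}$, where the $U_p$ are independent Haar unitaries on the parties. By Schur--Weyl duality, the result is the image of an element $\cT$ of the group algebra of $(\mathfrak S_M)^{2B+1}$, where each factor permutes the copies of one party. This algebra is a direct sum of matrix algebras. Taking $\cT$ to be zero on the summands that act as zero, we have $0\le\cT\le1$. Therefore $\{\cT,1-\cT\}$ is a measurement for parties of any dimensions. The second stage applies it to $\psi^{\otimes M}$ and rejects on the outcome $\cT$.

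For any linear maps $\Gamma_p$ on the parties, the map $\Gamma=\bigotimes_p\Gamma_p$ satisfies
\begin{equation}\label{eq:inter}
\cT\,\Gamma^{\otimes M}=\Gamma^{\otimes M}\,\cT .
\end{equation}
Under $H_0$, the reduced state of each party has rank at most $r^2\le D$. Embed the supports isometrically in $\C^D$. By \eqref{eq:inter}, the rejection probability does not change. After the embedding and any local unitaries, every $Y_k$ has rank at most $r$, so $\overline F\le1/3$. Thus the second stage accepts with probability $1-o(1)$.

\subsection{The analysis of power}

For states of exactly low rank, the passage to small dimension is in the spirit of the random dimension reduction of Lowe and Tan \cite{LT}. Under $H_1$, however, the ranks may be arbitrarily large. We must also check that the filters do not remove the evidence against $H_0$.

\begin{thm}\label{thm:power}
Let $r<R$. If $H_1$ holds and $z$ is regular, then the second stage rejects with probability $1-o(1)$.
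\end{thm}

The proof is in Appendix~\ref{app:power}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The cases of bounded $\lambda$ and of $r\ge R$ were treated above. For $r<R$, the test accepts under $H_0$ with probability $1-o(1)$. By Lemma~\ref{lem:pre} and Theorem~\ref{thm:power}, it rejects under $H_1$ with probability at least $0.9-o(1)$. It uses $O(N)=O(nr^2/(\eps^2\lambda^2))$ copies.
\end{proof}

\subsection{Comparison with the one-sided tests in \cite{SW,LL}}

A one-sided test may reject only on outcomes that are impossible under $H_0$. Our second stage also uses outcomes that are possible under $H_0$, and detects a small change in their frequencies along the chain. For $r\ge2+\log n$ and $\eps\le1/\sqrt6$, Theorem~\ref{thm:main} and the lower bound (c) of the introduction show that one-sided error costs a factor
\[
\Omega\big(\log^2(nr)/\log n\big)=\Omega(\log n)
\]
more copies than two-sided error.

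The results concern copy complexity only. We make no claim about running time, or about optimality outside the range of Corollary~\ref{cor:tight}, and we have not optimized the constants.

\appendix

\section{Auxiliary Lemmas}\label{app:aux}

We write $\cyc(\pi)$ for the number of cycles of a permutation $\pi$, and use the identity
\[
\sum_{\pi\in\mathfrak S_m}x^{\cyc(\pi)}=x(x+1)\cdots(x+m-1).
\]

\begin{lem}\label{lem:wick}
Let $G$ be a square standard Gaussian matrix. Let $A_1,\dots,A_m$ be real diagonal matrices with $\|A_l\|\le1$ and $\|A_l\|_F\le a_l\sqrt r$, where $a_l\ge1$. Partition $\{1,\dots,m\}$ into intervals $I_1,\dots,I_\nu$ of lengths $k_1,\dots,k_\nu\ge1$. Then
\[
\E\Big|\prod_{j=1}^\nu\tr\prod_{l\in I_j}(GA_l)\Big|^2\le\nu!\,k_1\cdots k_\nu\,(r+m)^m\prod_la_l^2 .
\]
\end{lem}

\begin{proof}
Let $\gamma$ be the permutation that shifts each $I_j$ cyclically. The product of traces equals $\sum_v\prod_lA_l(v_l)G_{v_l,v_{\gamma(l)}}$, where $v$ runs over index sequences. By Wick's formula, its second moment is
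\[
\sum_{\pi\in\mathfrak S_m}\ \sum_{v}\ \prod_lA_l(v_l)A_{\pi(l)}(v_l),
\]
where now $v$ is constant on the cycles of $\pi^{-1}\gamma\pi\gamma^{-1}$. The inner sum factors over these cycles. By Cauchy--Schwarz, a cycle containing $l$ contributes at most $ra_la_{\pi(l)}$ in absolute value. The nonempty fibers of $\pi\mapsto\pi^{-1}\gamma\pi\gamma^{-1}$ have the size of the centralizer of $\gamma$, which is at most $\nu!\,k_1\cdots k_\nu$. The identity above with $x=r$ completes the proof.
\end{proof}

\begin{lem}\label{lem:cov}
Let $g$ be standard Gaussian, let $\Phi,\Phi'$ be entire functions in $L^2$ that vanish at $0$, and let $A,A'$ be contractions. Then $\|\Phi(Ag)\|_2\le\|\Phi(g)\|_2$, and
\[
\big|\E\,\Phi(Ag)\overline{\Phi'(A'g)}\big|\le\|AA'^*\|\,\|\Phi(g)\|_2\,\|\Phi'(g)\|_2 .
\]
\end{lem}

\begin{proof}
Write $\Phi(g)=\sum_{k\ge1}\langle v_k,g^{\otimes k}\rangle$ with $v_k$ symmetric, and similarly for $\Phi'$. Then $\|\Phi(g)\|_2^2=\sum_kk!\|v_k\|^2$, and composition with $A$ replaces $v_k$ by $(A^*)^{\otimes k}v_k$. The covariance equals $\sum_{k\ge1}k!\langle v_k,(AA'^*)^{\otimes k}v_k'\rangle$. Apply Cauchy--Schwarz.
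\end{proof}

The next lemma is a simple form of the projection-cost preserving sketches of \cite{CEMMP}.

\begin{lem}\label{lem:sketch}
Let $\Gamma$ be a random linear map such that $\Delta=\Gamma^*\Gamma-I$ satisfies
\begin{equation}\label{eq:JL}
\E|\langle u,\Delta v\rangle|^2\le\iota^2\|u\|^2\|v\|^2\quad\text{for all }u,v .
\end{equation}
For a fixed matrix $Y$ and $s\le r$, with probability at least $1-4\iota$,
\[
\Big|\sum_{j>s}x_j(\Gamma Y)-\sum_{j>s}x_j(Y)\Big|\le5r\sqrt\iota\sum_{j>s}x_j(Y).
\]
\end{lem}

\begin{proof}
Write $Y=UA+Y'$, where $U$ consists of the top $s$ left singular vectors (all of them, if there are fewer) and $U^*Y'=0$. By \eqref{eq:JL} and Chebyshev's inequality, each of the following fails with probability at most $\iota$:
\begin{gather*}
\|U^*\Delta U\|_F\le r\sqrt\iota,\qquad \|U^*\Delta Y'\|_F\le\sqrt{r\iota}\,\|Y'\|_F,\\
\|Y'^*\Delta Y'\|_F\le\sqrt\iota\,\|Y'\|_F^2,\qquad |\tr Y'^*\Delta Y'|\le\sqrt\iota\,\|Y'\|_F^2 .
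\end{gather*}
Let $Q$ be a projector of rank at most $s$, and put $e=\|Y(I-Q)\|_F^2$. Then $e$ is at least $\|A(I-Q)\|_F^2$ and at least $\|Y'\|_F^2$. Expanding the square gives
\[
\big|\|\Gamma Y(I-Q)\|_F^2-e\big|\le\sqrt\iota\,(r+2\sqrt r+\sqrt r+1)\,e\le 5r\sqrt\iota\,e.
\]
Now minimize over $Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pre}]
The test of \cite{SW} performs weak Schur sampling on the sites to the left of each cut. These measurements commute. It rejects if one of the Young diagrams has more than $r$ rows, which cannot happen under $H_0$. For $m$ copies of a state with spectrum $p$, the number of rows is distributed as the length of a longest strictly decreasing subsequence of $m$ independent letters with law $p$, for any ordering of the alphabet \cite{OW}.

Fix a cut at which regularity fails, with eigenvalues $x_j$ and tail $t$. After Poissonization, letter $j$ arrives at rate $60x_j$ during the time interval $[0,1]$. We claim that there are $r+1$ disjoint groups of letters whose masses $\mu_a$ (the sums of their $x_j$) satisfy $\sum_a1/\mu_a\le6$.

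If $x_r>r$ and $t\ge1$, take the first $r$ letters as singletons and the rest as the last group. Otherwise $t>r^2$, and we put $v=t/(2r+1)$. If $r+1$ letters have mass at least $v$, take them as singletons. If not, the letters of mass below $v$ have total mass at least $t$. From them, form $r$ groups of mass in $[v,2v)$ greedily; the remaining letters have mass at least $v$. Either way, $\sum_a1/\mu_a\le(r+1)(2r+1)/r^2\le6$.

Order the alphabet by groups. The expected time to see one letter from each group, in decreasing order, is at most $6/60$. By Markov's inequality, this happens by time $1$ with probability at least $0.9$.
\end{proof}

\section{Proof of Lemma~\ref{lem:F}}\label{app:F}

We have $0\le h\le1$ on $[0,\infty)$ and $h\le1/4$ on $[1,\infty)$. On $[0,1]$, the product formula for the sine gives $h(x)\le e^{-4x/3}\le1-x/2$. Thus $1-h(x)\ge\frac12\min\{x,1\}$.

Fix $0<u\le2r^2$. We construct a spectral polynomial $W_u\ge0$ of cost $O(r/\sqrt u)$ such that
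\begin{equation}\label{eq:W}
W_u(Y)\le\tfrac1{16}\ \text{ if }\rank Y\le r,\qquad W_u(Y)\ge1\ \text{ if }t(Y)\ge u\text{ and }x_r(Y)\le2r .
\end{equation}

Put $\theta_a=4^{a-1}u/r$, where $a$ ranges over the integers $a\ge0$ with $\theta_a\le2r$. Put $\delta_a=4^{-a}/2$, and let $k_a$ be the least integer with $9^{k_a}\delta_a\ge24$. Let $S_{a,k}$ and $S_a^*$ be the soft ranks defined by the products
\[
h(x/\theta_a)^{2k+3}\qquad\text{and}\qquad\prod_{b\ge a}h(x/\theta_b)^{2k_b+3},
\]
respectively. Then $S_{a,k}$ is nondecreasing in $k$, $S_a^*$ is nonincreasing in $a$, and $S_a^*\ge S_{a,k_a}$. For fixed $a$, define
\[
\eta_k=\tfrac12(1+\delta_a-S_{a,k}),\qquad V_0=1,\qquad V_{k+1}=V_k\big(1-\tfrac43\,9^kV_k\eta_k\big)^2 .
\]
This recursion is an algebraic form of the method of H\o yer, Mosca and de Wolf \cite{HMW}, which interleaves amplitude amplification with error reduction. Write $V^{(a)}=V_{k_a}\ge0$, and set
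\[
W_u=32\sum_a\big(V^{(a)}\big)^3\Big(\frac{S_a^*-1}{\delta_a}\Big)^2 .
\]

\emph{The case $\rank Y\le r$.} All soft ranks lie in $[0,1]$, so $\eta_k\in(0,1]$ is nonincreasing in $k$. Put $p_k=9^kV_k\eta_k$. Then
\[
p_{k+1}\le9^{k+1}V_{k+1}\eta_k=p_k(3-4p_k)^2 ,
\]
and the right side lies in $[0,1]$ when $p_k$ does. By induction, $9^{k_a}V^{(a)}\eta_{k_a-1}\le1$. Let $\varrho_a=(1-S_a^*)/\delta_a\ge0$. Since $\eta_{k_a-1}\ge\delta_a(1+\varrho_a)/2$, we get $V^{(a)}\le1/(12(1+\varrho_a))$. Moreover $\varrho_{a+1}\ge4\varrho_a$. Hence
\[
W_u\le\frac{32}{12^3}\sum_a\min\{\varrho_a^2,1/\varrho_a\}\le\frac{32}{12^3}\Big(\frac{16}{15}+\frac43\Big)<\frac1{16}.
\]

\emph{The case $t(Y)\ge u$ and $x_r\le2r$.} We claim that for some $a$ and all $k$,
\begin{equation}\label{eq:excess}
S_{a,k}\ge1+\delta_a-16^{-k}/64 .
\end{equation}
If $x_r\ge\theta_0$, choose $a$ with $\theta_a\le x_r<4\theta_a$. The first $r$ eigenvalues contribute at least $1-4^{-2k-3}$ to $S_{a,k}$, and the others contribute at least $u/(8r\theta_a)=\delta_a$. If $x_r<\theta_0$, take $a=0$. The eigenvalues beyond the $r$th alone then contribute at least $u/(2r\theta_0)=2$. This proves the claim.

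For this $a$ we have $\eta_k\le16^{-k}/128$. As long as $\eta_k\ge0$, induction gives $V_k\le1$ and $V_{k+1}\ge V_k(1-(9/16)^k/96)^2$. Once $\eta_k$ is negative it stays negative, and $V_k$ no longer decreases. Since $\sum_k(9/16)^k/96=1/42$, we get $V^{(a)}\ge(41/42)^2\ge1/2$. Also $S_a^*-1\ge\delta_a/2$, by \eqref{eq:excess} with $k=k_a$. Hence $W_u\ge1$, and \eqref{eq:W} holds.

\emph{The cost.} Costs are subadditive under products. A sum of $m$ terms costs at most the largest cost plus $\log m$, and multiplication by a scalar $\alpha\ge1$ adds at most $\log\alpha$. Put $\mu=r/\sqrt u\ge1/\sqrt2$. One factor $h(x/\theta_a)$ costs $c_a=8\cdot2^{-a}\mu\ge2$; in particular $2^a\le4\mu$. The recursion gives
\[
\cost(V_{k+1})\le3\cost(V_k)+C(k+1)c_a .
\]
Since $3^{k_a}\le21\cdot2^a$, we obtain $\cost(V^{(a)})=O(3^{k_a}c_a)=O(\mu)$. Further, $\cost(S_a^*)=\sum_{b\ge a}(2k_b+3)c_b=O(\mu)$. Both $\log(1/\delta_a)$ and the number of indices $a$ are $O(\mu)$. So $\cost(W_u)=O(\mu)$.

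Finally, define
\[
F=\sum_{m\ge1:\ 4^mu_0\le2r^2}4^m\,(W_{4^mu_0})^m .
\]
The $m$th term costs $O(m2^{-m}\lambda+m)$, and $2^m\le\sqrt2\,\lambda$. So $\cost(F)=O(\lambda)$. Property (a) is clear, and (b) follows from $\sum_{m\ge1}4^{-m}=1/3$. For (c) we may assume $t(Y)\ge4u_0$. Choose $m$ with $4^mu_0\le t(Y)<4^{m+1}u_0$. Then $F(Y)\ge4^m>t(Y)/(4u_0)$. \qed

\section{Proof of Lemma~\ref{lem:var}}\label{app:var}

Consider a soft rank with function $f$ and bandwidth $\tau$. The function $y\mapsto h(y^2/\theta)$ is the characteristic function of the triangular law on $[-4/\sqrt\theta,4/\sqrt\theta]$. Therefore
\[
f(x)=\int_0^\tau\big(1-\cos(s\sqrt x)\big)p(s)\,ds ,
\]
where $p$ is the density of the absolute value of a sum of independent triangular variables. Extended by zero, $p$ is Lipschitz on $[0,\infty)$. Since $\theta_1\le2r$, we have $p\le\sqrt r$ and $|p'|\le r$. So $q(s)=sp(s)$ satisfies $|q'|\le\sqrt r(1+\tau\sqrt r)$. Also $0\le f(x)\le\min\{1,\tau^2x/2\}$ for $x\ge0$, and hence
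\begin{equation}\label{eq:base}
0\le S(Y)\le1+\tau^2r\le e^{2\tau\sqrt r}.
\end{equation}

Let $Y=U\Sigma V^*$ be a compact singular value decomposition. Since $f(0)=0$, we have $\tr f((Y+G)Y^*)=\tr f(\Sigma^2+G_0\Sigma)$, where $G_0=U^*GV$ is standard Gaussian. For $k\ge1$, the part of this trace of degree $k$ in $G_0$ is
\begin{equation}\label{eq:dyson}
X_k=\frac{(-1)^{k+1}}{2k}\int_{[0,\infty)^k}q(s_1+\cdots+s_k)\,\tr\prod_{l=1}^k\big(G_0\sin(s_l\Sigma)\big)\,ds .
\end{equation}
To see this, note that the Laplace transform of $s\mapsto\tr\cos(s\sqrt{\Sigma^2+G_0\Sigma})$ at large $\zeta$ is $\frac12\partial_\zeta\log\det(\zeta^2+\Sigma^2+G_0\Sigma)$. Its part of degree $k$ is
\[
\frac{(-1)^{k+1}}{2k}\,\partial_\zeta\tr\big[\big(G_0\Sigma(\zeta^2+\Sigma^2)^{-1}\big)^k\big].
\]
Here $\Sigma(\zeta^2+\Sigma^2)^{-1}$ is the transform of $\sin(s\Sigma)$, and $\partial_\zeta$ corresponds to multiplication by $-s$. Inverting the transform and integrating against $-p$ gives \eqref{eq:dyson}.

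Now take $\nu\ge1$ soft ranks whose bandwidths satisfy $\sum_j\tau_j\le\Lambda/\sqrt r$. In particular $\nu\le\Lambda\le r$. Let $\xi_j=\sum_{k\ge1}X_{j,k}$ be their trace increments. We have $\|\sin(s\Sigma)\|_F^2\le r+2r^2s^2$, so Lemma~\ref{lem:wick} applies with $a_l=\exp(s_l\sqrt{2r})$. On the support of the integrand, $\prod_la_l\le e^{2\Lambda}$. Moreover,
\[
\int_{[0,\infty)^k}q(s_1+\cdots+s_k)\,ds=\int_0^\tau\frac{s^kp(s)}{(k-1)!}\,ds\le\frac{(2\tau)^k}{k!}.
\]
With $m=k_1+\cdots+k_\nu$, Minkowski's inequality gives
\begin{equation}\label{eq:prod}
\Big\|\prod_jX_{j,k_j}\Big\|_2\le\sqrt{\nu!}\;e^{2\Lambda}(r+m)^{m/2}\prod_j\frac{(2\tau_j)^{k_j}}{k_j!}.
\end{equation}
We sum this over all $(k_j)$ by the multinomial theorem, allowing an extra factor $2^m$ for later use. Since $\Lambda\le r$ and $m^m\le e^mm!$,
\begin{equation}\label{eq:sum}
\sum_m\Big(1+\frac mr\Big)^{m/2}\frac{(4\Lambda)^m}{m!}\le\sum_m\frac{(6\Lambda)^m}{m!}+\sum_m\frac{(10\sqrt\Lambda)^m}{\sqrt{m!}}\le e^{C\Lambda}.
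\end{equation}
As $\sqrt{\nu!}\le r^{\nu-1}$, we conclude that $\|\prod_j(\xi_j/r)\|_2\le e^{C\Lambda}/r$.

A monomial of $F$ has at most $\Lambda$ factors $S_j(Y)+\xi_j/r$. Expand it and subtract its value at $G=0$. This leaves at most $2^\Lambda$ products of the above type, whose coefficients are at most $e^{2\Lambda}$ by \eqref{eq:base}. Summing over the monomials proves the first bound.

Replacing $G$ by $GL$ replaces each $\sin(s_l\Sigma)$ in \eqref{eq:dyson} by $\sin(s_l\Sigma)\mathbf 1\{\Sigma\le\sigma_0\}$. The resulting change in $\prod_jX_{j,k_j}$ telescopes into $m$ terms, each containing a factor $\sin(s_l\Sigma)\mathbf 1\{\Sigma>\sigma_0\}$. In such a term, integrate by parts in $s_l$. The boundary terms vanish. The corresponding $q$ becomes $-q'$, and the factor becomes
\[
\Sigma^{-1}\big(1-\cos(s_l\Sigma)\big)\mathbf 1\{\Sigma>\sigma_0\}.
\]
This matrix has norm at most $2/\sigma_0$. It has rank at most $r$, because $x_{r+1}(Y)\le2r^2<\sigma_0^2$. Hence each of the $m\le2^m$ terms obeys \eqref{eq:prod} with the additional factor $2\sqrt r(1+\Lambda)/\sigma_0$. By \eqref{eq:sum}, the same summation as before proves the second bound. \qed

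\section{Proof of Theorem~\ref{thm:red}}\label{app:red}

\paragraph{Learning the projectors.}
Learned projectors that separate large eigenvalues from small ones also appear in \cite{PSTWa,BST}. Here we learn them from right to left. We use the following tomography theorem \cite{PSTWb}: from $m$ copies of a state in dimension $d$, one can output a state whose infidelity with it is $O((d^2+\log(1/\delta))/m)$, with probability at least $1-\delta$.

For positive semidefinite matrices, let
\[
\beta(\rho,\rho')=\min\{\|A-A'\|_F:\ AA^*=\rho,\ A'A'^*=\rho'\}
\]
be the Bures metric. It does not increase under $\rho\mapsto J\rho J^*$ for a contraction $J$. For states, $\beta^2$ is at most twice the infidelity. The squared distance from $\rho$ to the matrices of rank at most $r$ is the sum of its eigenvalues beyond the $r$th, and spectral truncation attains it.

Let $\rho_k$ be the reduced matrix of $ww^*$ to the right of $b_k$. For any positive semidefinite $\hat\rho$ and any contraction $J$ on that space,
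\begin{equation}\label{eq:bures}
\big|\,\|Jw\|-(\tr J\hat\rho J^*)^{1/2}\big|\le\beta(\rho_k,\hat\rho).
\end{equation}
For $k=B,\dots,1$, we construct an estimate $\hat\rho_k$ of rank at most $r$. Let $\Pi_B=I$. For $k<B$, let $\Pi_k$ be the support projector of $\hat\rho_{k+1}$, tensored with the identity on the two parties between $b_k$ and $b_{k+1}$. Then $\rank\Pi_k\le D^2r=O(R^{55})$.

Measure $\Pi_k$ on $\lfloor N/B\rfloor$ fresh copies, and replace each failed copy by an orthogonal flag state. Apply tomography with $\delta=B^{-2}$ to the resulting states to the right of $b_k$. Discard the flag and multiply the estimate by $N$. This gives $\tilde\rho_k$ with $\beta(\Pi_k\rho_k\Pi_k,\tilde\rho_k)^2=O(R^{113})$. With probability $1-o(1)$, this holds for all $k$.

Let $\hat\rho_k$ be the truncation of $\tilde\rho_k$ to rank $r$. Since $t_{b_k}(\Pi_kw)\le2r^2$, the triangle inequality gives $\beta(\Pi_k\rho_k\Pi_k,\hat\rho_k)\le R^{57}$ for large $R$. For $k<B$, by \eqref{eq:bures},
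\[
\beta(\rho_k,\Pi_k\rho_k\Pi_k)\le\|(I-\Pi_k)w\|\le\beta(\rho_{k+1},\hat\rho_{k+1}).
\]
By induction, $\beta(\rho_k,\hat\rho_k)\le BR^{57}=R^{60}$ for all $k$.

Let $P_k$ be the spectral projector of $\hat\rho_k$ for $[R^{126},\infty)$. By \eqref{eq:bures}, $\|(I-P_k)w\|\le\sqrt rR^{63}+R^{60}\le R^{64}$, so the projectors are admissible. Since $P_k\le R^{-126}\hat\rho_k$, every contraction $J$ acting to the right of $b_k$ satisfies
\begin{equation}\label{eq:heavy}
\|JP_k\|\le R^{-63}\big(\|Jw\|+R^{60}\big).
\end{equation}

\paragraph{Estimating $\overline F$.}
Condition on these projectors, and estimate $\overline F$ from fresh copies as in Lemma~\ref{lem:unb}. Including the abort rule, at most $4N$ copies are used in total. Each $K_k$ is a contraction acting to the right of $i_k$, so $t(Y_k)\le2r^2$. Let $\Phi_k$ be the function of Lemma~\ref{lem:var} for $Y_k$, regarded as a function of a vector. The variance of the estimator is
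\[
\E\Big|\frac1B\sum_k\Phi_k(K_kg)\Big|^2 .
\]
Take $\sigma_0=R^3$ in Lemma~\ref{lem:var}. For $Y_l$, right multiplication by $L$ is an orthogonal projector $L_l$ acting on the parties to the right of $i_l$. By \eqref{eq:c},
\[
\|\Phi_l(g)\|_2\le R,\qquad\|\Phi_l(g)-\Phi_l(L_lg)\|_2\le R^{-2}.
\]

Let $k<l$. Since $i_l>b_k$, the contraction $J=L_lK_l$ acts to the right of $b_k$. The number $\|Jw\|^2$ is the sum of those $x_j(Y_l)$ that are at most $R^6$, so it is at most $rR^6+2r^2$. By \eqref{eq:heavy},
\[
\|L_lK_lK_k\|\le R^{-3}+\|JP_k\|=O(R^{-3}).
\]
By the first part of Lemma~\ref{lem:cov}, replacing $\Phi_l(K_lg)$ by $\Phi_l(L_lK_lg)$ changes it by at most $R^{-2}$ in $L^2$. The second part then gives
\[
\big|\E\,\Phi_l(K_lg)\overline{\Phi_k(K_kg)}\big|\le R^{-2}\cdot R+O(R^{-3})\cdot R^2=O(1/R).
\]
The diagonal terms contribute at most $R^2/B=1/R$ to the variance. So the variance is $O(1/R)$, and Chebyshev's inequality completes the proof. \qed

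\section{Proof of Theorem~\ref{thm:power}}\label{app:power}

\paragraph{Step 1: the sampled cuts carry the signal.}
Let $y_k$ be the part of the Schmidt decomposition of $z$ at $b_k$ whose coefficients are at least $R^{68}$. By regularity it has at most $r$ terms, and $\|z-y_k\|^2\le rR^{136}+r^2$. Thus $\sum_k\|z-y_k\|^2\le2R^{140}=o(n)$. Apply Lemma~\ref{lem:trunc}, using $y_k$ at all cuts of the $k$th block. Since $N\eps^2\ge600nu_0$, we get
\[
\sum_k\ \sum_{(k-1)\ell<i\le k\ell}t_i(y_k)\ge150nu_0 .
\]
So $B^{-1}\sum_kt_{i_k}(y_k)$ has mean at least $75u_0$. The numbers $t_{i_k}(y_k)$ are independent, and they lie in $[0,r^2]$ because $y_k$ arises from $z$ by a projection to the right of $b_k$. Hence the variance of the average is at most $r^2/B$ times its mean. With probability $1-o(1)$,
\begin{equation}\label{eq:signal}
\frac1B\sum_kt_{i_k}(y_k)\ge37u_0 .
\end{equation}
We fix cuts for which this holds.

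\paragraph{Step 2: a random map into bounded dimension.}
This map is used only in the analysis. For a party $p$, project the sites to its left and the sites to its right onto their top $r$ Schmidt vectors. This changes $z$ by at most $2r^2$ in squared norm, and leaves a vector whose reduced matrix on $p$ has rank at most $r^2$. So there is a projector $\Pi_p$ on party $p$, of rank at most $r^2$, with $\|(I-\Pi_p)z\|^2\le2r^2$.

Put $d=R^{27}$ and write $\C^D=\C^{r^2}\oplus\C^d$. Let $\Gamma_p$ map the range of $\Pi_p$ isometrically into $\C^{r^2}$, and map its orthogonal complement into $\C^d$ by $d^{-1/2}$ times a standard Gaussian matrix. These matrices are independent for different parties. Let
\[
\Gamma=\bigotimes_p\Gamma_p,\qquad\varphi=\Gamma z/\|\Gamma z\|,\qquad w=\sqrt N\varphi .
\]

The matrix $\Delta_p=\Gamma_p^*\Gamma_p-I$ vanishes on the range of $\Pi_p$. On the complement, its entries are centered and uncorrelated, with variance $1/d$. Expand $\bigotimes_p(I+\Delta_p)-I$ over the nonempty sets $A$ of parties. The terms $\langle u,\bigotimes_{p\in A}\Delta_p\,v\rangle$ are orthogonal in $L^2$. Each has second moment at most $d^{-|A|}\|u\|^2\|v\|^2$, because a partial trace of $vu^*$ has Frobenius norm at most $\|u\|\|v\|$. Hence the tensor product of any subfamily of the $\Gamma_p$, with identities on the other parties, satisfies \eqref{eq:JL} with
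\[
\iota^2=(1+1/d)^{2B+1}-1=O(R^{-24}).
\]
In particular $r\sqrt\iota=O(R^{-5})$ and $B\iota=o(1)$. In Steps 2 and 3 we exclude $O(B)$ events of probability $O(\iota)$ and two events of probability $o(1)$. We call $\Gamma$ \emph{good} if none of them occurs.

Let $z^\circ=(\bigotimes_p\Pi_p)z$. Then $\Gamma^*\Gamma z^\circ=z^\circ$ and $\|z-z^\circ\|^2=O(R^5)$. Let $\Pi_p'$ be the projector onto $\C^{r^2}$ in party $p$. Then $\E\|(I-\Pi_p')\Gamma z\|^2=\|(I-\Pi_p)z\|^2$. By \eqref{eq:JL} and Markov's inequality, we may therefore assume
\begin{equation}\label{eq:norm}
\|\Gamma z\|^2=N+o(1),\qquad\sum_p\|(I-\Pi_p')\Gamma z\|^2\le R^6 .
\end{equation}

At each marked cut, apply Lemma~\ref{lem:sketch} to the rows and then to the columns, for $s=r-1$ and $s=r$. It shows that $\sum_{j>s}x_j$ is the same for $w$ and $z$ up to a factor $1+O(R^{-5})$. In particular, the tails of $w$ at the marked cuts are at most $2r^2$.

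Now take any admissible projectors for $w$, and define $Y_k$ by \eqref{eq:filter}. Suppose that $t(Y_k)>4u_0$. Then $t_{i_k}(z)\ge1$, so $x_r(z_{(i_k)})\le r$ by regularity. Subtracting the estimates for $s=r-1$ and $s=r$ gives $x_r(Y_k)\le x_r(w_{(i_k)})\le r+o(1)\le2r$. By Lemma~\ref{lem:F}, in all cases,
\begin{equation}\label{eq:Flow}
F(Y_k)\ge t(Y_k)/(4u_0)-1 .
\end{equation}

\paragraph{Step 3: every admissible filter keeps the signal.}
Fix $k$. At the cut $b_k$, write $\Gamma=\Gamma_L\otimes\Gamma_R$ and
\[
z=\sum_{a\le r}\sigma_a\,u_a\otimes v_a+z',\qquad\|z'\|\le r,
\]
where the sum consists of the leading nonzero Schmidt terms. Let $U$ and $V$ have columns $u_a$ and $v_a$, and put $\tilde U=\Gamma_LU$ and $\tilde V=\Gamma_RV$. Since $(I\otimes V^*)z'=0$ and $\E\,\Gamma_L^*\Gamma_L=I$, \eqref{eq:JL} gives $\E\|(I\otimes\tilde V^*)\Gamma z'\|^2\le\iota^2r^3$. Thus, outside an event of probability $O(\iota)$,
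\[
\|\tilde U^*\tilde U-I\|+\|\tilde V^*\tilde V-I\|=O(R^{-5}),\qquad\|\Gamma z'\|\le2r,\qquad\|(I\otimes\tilde V^*)\Gamma z'\|=o(1).
\]

Let $E$ be the coordinate projector onto $\{a:\sigma_a\ge R^{68}\}$, and put
\[
J=VE(\tilde V^*\tilde V)^{-1}\tilde V^* .
\]
Then $\|J\|\le1+o(1)$, and $(I\otimes J)\Gamma z$ differs from $(\Gamma_L\otimes I)y_k$ by $o(1)$ in norm. Two more applications of Lemma~\ref{lem:sketch}, on the two sides of $i_k$, give $t_{i_k}((\Gamma_L\otimes I)y_k)=(1+o(1))t_{i_k}(y_k)$. Hence
\begin{equation}\label{eq:J}
t_{i_k}\big((I\otimes J)w\big)^{1/2}\ge(1-o(1))\,t_{i_k}(y_k)^{1/2}-o(1).
\end{equation}
None of the excluded events depends on the projectors.

Let $Q=I-P_k$. Admissibility and the bound on $\Gamma z'$ give $\|\sum_a\sigma_a\,\tilde u_a\otimes Q\tilde v_a\|=O(R^{64})$, where $\tilde u_a$ and $\tilde v_a$ are the columns of $\tilde U$ and $\tilde V$. Since $\tilde U$ is nearly an isometry, $\|Q\tilde VE\|=O(R^{-4})$. Since $\tilde V^*\tilde V=I+O(R^{-5})$, it follows that $\|JQ\|=O(R^{-4})$. Therefore
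\[
\|JK_k^{-1}\|\le\|JP_k\|+R^3\|JQ\|\le1+o(1).
\]
Consequently $t_{i_k}((I\otimes J)w)\le(1+o(1))\,t(Y_k)$, and \eqref{eq:J} yields $t(Y_k)\ge t_{i_k}(y_k)/3-o(1)$. With \eqref{eq:signal} and \eqref{eq:Flow}, this gives
\[
\overline F\ge37/12-1-o(1)\ge2
\]
for every admissible family. This conclusion and the tail bounds for $w$ are invariant under local unitaries. So Theorem~\ref{thm:red} shows that, for good $\Gamma$,
\begin{equation}\label{eq:rej}
\langle\varphi^{\otimes M},\cT\varphi^{\otimes M}\rangle\ge1-o(1).
\end{equation}

\paragraph{Step 4: return to the original state.}
Let $\mathcal N$ be the sum of the commuting projectors $I-\Pi_p$ over all parties and all $M$ copies. Define $\mathcal N'$ in the same way from the $\Pi_p'$. Then $\mathcal N'\Gamma^{\otimes M}=\Gamma^{\otimes M}\mathcal N$. Put
\[
\Psi=\mathbf 1\{\mathcal N\le R^7\}\,\psi^{\otimes M}.
\]
The mean of $\mathcal N$ in $\psi^{\otimes M}$ is $O(R^5)$, so $\|\Psi-\psi^{\otimes M}\|=o(1)$. For good $\Gamma$, \eqref{eq:norm} shows that $\|\Gamma\psi\|^M=1+o(1)$, and that the mean of $\mathcal N'$ in $\varphi^{\otimes M}$ is $O(R^6)$. Hence $\|\Gamma^{\otimes M}\Psi-\varphi^{\otimes M}\|=o(1)$. Since $\cT\ge0$, the other values of $\Gamma$ contribute a nonnegative amount to the expectation below. By \eqref{eq:rej} and \eqref{eq:inter},
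\[
1-o(1)\le\E\langle\Gamma^{\otimes M}\Psi,\cT\Gamma^{\otimes M}\Psi\rangle=\langle\mathcal W\Psi,\cT\Psi\rangle,\qquad\mathcal W=\E(\Gamma^*\Gamma)^{\otimes M}.
\]

Consider a joint eigenspace of the projectors $\Pi_p$ on the $M$ copies, in which $m_p$ specified copies of party $p$ lie outside the range of $\Pi_p$. The operator $\mathcal W$ preserves this space. By Wick's formula, it acts there as
\[
\bigotimes_p\ \sum_{\pi\in\mathfrak S_{m_p}}d^{\,\cyc(\pi)-m_p}\,\pi ,
\]
where $\pi$ permutes the specified copies. If $\sum_pm_p\le R^7$, this operator differs from the identity in norm by at most
\[
\prod_p\prod_{j<m_p}(1+j/d)-1\le e^{R^{14}/d}-1=o(1).
\]
Thus $\|\mathcal W\Psi-\Psi\|=o(1)$, and $\langle\psi^{\otimes M},\cT\psi^{\otimes M}\rangle\ge1-o(1)$. This is the rejection probability of the second stage for the cuts fixed in Step 1. \qed

\end{document}
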